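\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\MM}{{\mathcal M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{\mathbf{C}}
\def\tr{\mathop{\rm tr}\nolimits}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{frontmatter}

\title{Circle weights and the universal Higgs bundle moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By averaging the isomonodromic connection over the circle action, Hitchin defined an almost complex structure on the family of Higgs bundle moduli spaces over Teichm\"uller space, and proved it integrable. We give a shorter proof. Coordinate vector fields on Teichm\"uller space commute and preserve the Goldman form, and integrability is the component of highest weight, for the circle action, of these two statements. No computation with the hyperk\"ahler metric or with the curvature of the connection is needed.
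\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge 2$ and $\MM$ the manifold of irreducible representations of $\pi_1(\Sigma)$ in $GL(n,\C)$, up to conjugation. For each point of Teichm\"uller space $\TT$, nonabelian Hodge theory identifies $\MM$ with a moduli space of stable Higgs bundles. This gives $\MM$ a complex structure $I$ and a circle action, both varying with the point. In \cite{H26} Hitchin averages the product connection on $\MM\times\TT\to\TT$ over the circle. He places $I$ on the fibres and the complex structure of $\TT$ on the averaged horizontal spaces, and his main theorem is that the result is integrable. We give here a simpler proof of that theorem.

The argument of \cite{H26} has two halves. One shows that the curvature of the connection is of type $(1,1)$. The other shows that the $(0,1)$ part of the connection preserves the holomorphic symplectic form $\omega^c=\omega_2+i\omega_3$ of the fibres. For this the variation of $\omega_2$ is computed from a K\"ahler potential for a second complex structure $J$, the action of the connection form is computed from the quaternionic identities, and the two are found to cancel.

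These calculations can be avoided. If $t_a$ are holomorphic coordinates on $\TT$, then $\partial/\partial\bar t_a$ is the sum of its horizontal lift, which has weight $0$ for the circle action, and a vertical field of weight $-2$. The form $2i\omega_3=\omega^c-\bar\omega^c$ is the sum of terms of weights $1$ and $-1$. Since $\omega_3$ is topological, we have the trivial identities
$$\Big[\frac{\partial}{\partial\bar t_a},\frac{\partial}{\partial\bar t_b}\Big]=0,\qquad \frac{\partial\omega_3}{\partial\bar t_a}=0.$$
Their terms of highest weight say that the horizontal lifts commute and preserve $\omega^c$, and this is integrability. Sections \ref{energy} and \ref{connection} set up the connection from the theory for a fixed curve, and Section \ref{complex} proves the theorem. In Section \ref{further} we recover the Higgs bundle-type equations and the holomorphic tensors which accompany it in \cite{H26}.

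The connection and its description by the energy function are Hitchin's. So is the device of separating Fourier components, which he applies to the curvature. What we add is that, applied to the Goldman form, it settles the whole question. The underlying picture of Higgs bundles as the leading term of flat connections is Simpson's Hodge filtration \cite{S97}, and the corresponding leading term of the isomonodromic connection is studied in \cite{Chen,FS}. Universal moduli spaces have also been constructed algebraically by Simpson \cite{S94}, gauge-theoretically by Collier, Toulisse and Wentworth \cite{CTW}, and from Kuranishi models, singular points included, by Cao \cite{Cao}. Li and Sheng \cite{LS} relate the flat and Higgs families by a nonlinear harmonic bundle formalism. None of these constructions is used below.

\section{The energy function}\label{energy}
\subsection{A fixed curve}\label{fixed}

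Fix a complex structure on $\Sigma$. A Hermitian metric splits a flat connection as $D=\nabla+\Phi+\Phi^*$, with $\nabla$ unitary and $\Phi$ of type $(1,0)$. If $D$ is irreducible, the functional
$$f=-i\int_\Sigma\tr\Phi\wedge\Phi^*$$
has a critical point, the harmonic metric, unique up to scale. The pair $(\nabla^{0,1},\Phi)$ is then a stable Higgs bundle, and this identifies $\MM$ with the moduli space of stable Higgs bundles of rank $n$ and degree zero \cite{H87,Don,Cor,S92}. From now on $f$ denotes the critical value, a function on $\MM$. We need the following standard facts \cite{H87,Fuj}.
\begin{enumerate}
\item[(a)] The Higgs bundle complex structure $I$ has a K\"ahler form $\omega_1$ and a holomorphic symplectic form $\omega^c=\omega_2+i\omega_3$. In particular the vectors of type $(0,1)$ are the kernel of $\omega^c$.
\item[(b)] Up to sign, $\omega_1$ and $\omega_3$ are the real and imaginary parts of the Goldman form \cite{Gol}. They are therefore independent of the complex structure on $\Sigma$.
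\item[(c)] The circle action $\rho_\theta:\Phi\mapsto e^{i\theta}\Phi$ satisfies $\rho_\theta^*\omega_1=\omega_1$ and $\rho_\theta^*\omega^c=e^{i\theta}\omega^c$, and its generator $X$ satisfies $i_X\omega_1=df$.
\end{enumerate}

\subsection{Varying the curve}

We now regard all of these as objects on $\MM\times\TT$, the forms being sections of $\Lambda^2T_F^*$, where $T_F$ is the tangent bundle along the fibres. We write $d_F$ and $d_B$ for the derivatives along the fibre and the base.

That they are smooth is the usual consequence of the implicit function theorem. Take local smooth families of flat connections and of complex structures. The harmonic metric solves an elliptic equation whose linearization, on Hermitian endomorphisms $u$, is self-adjoint with quadratic form a multiple of $\Vert Du\Vert^2$. By irreducibility the kernel and cokernel are the constant scalars. The kernel is removed by fixing the scale, and the cokernel is no obstruction because the trace of the equation always integrates to zero. So the metric is smooth in the parameters. Hence so are $f$, the circle action, $\omega_2=\LL_X\omega_3$, and $I$.

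Say that a function, a vector field or a form along the fibres has \emph{weight} $k$ if $\rho_\theta^*$ multiplies it by $e^{ik\theta}$, or equivalently if $\LL_X$ multiplies it by $ik$. Take local holomorphic coordinates $t_a$ on $\TT$ and put
$$\partial_a=\partial/\partial t_a,\qquad \partial_{\bar a}=\partial/\partial\bar t_a,\qquad f_a=\partial_af,\qquad f_{\bar a}=\partial_{\bar a}f,$$
the derivatives being taken with the representation fixed. The next lemma is the classical first variation of the energy (see for example \cite{Wen}).

\begin{lemma}\label{weight}
The function $f_a$ has weight $2$, and its conjugate $f_{\bar a}$ has weight $-2$.
\end{lemma}

\begin{proof}
At a given point of $\TT$, represent $\partial_a$ by a Beltrami differential $\mu$. It is the tangent at $s=0$ to the holomorphic family of complex structures whose $(1,0)$-forms are spanned by $dz+s\mu\,d\bar z$. The harmonic metric is a critical point, so to first order we may keep it fixed, and with it the $1$-form $\Phi+\Phi^*=P\,dz+P^*d\bar z$. Modulo $O(|s|^2)$, the $(1,0)$ part of this form for the new complex structure is
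$$\Phi_s=(P-\bar s\bar\mu P^*)(dz+s\mu\,d\bar z),$$
and so
$$\tr\Phi_s\wedge\Phi_s^*=\tr\big(PP^*-s\mu P^2-\bar s\bar\mu P^{*2}\big)\,dz\wedge d\bar z.$$
Therefore
\begin{equation}\label{fa}
f_a=i\int_\Sigma\mu\tr P^2\,dz\wedge d\bar z,
\end{equation}
which is homogeneous of degree $2$ in $\Phi$.
\end{proof}

\section{The averaged connection}\label{connection}

A connection on $\MM\times\TT\to\TT$ assigns a horizontal lift to each vector field $Y$ on $\TT$. For the product connection $\nabla_B$ the lift is $Y$ itself. Rotating it gives flat connections $\nabla_\theta$ with lifts $\rho_\theta^*Y$, and Hitchin's connection $\nabla_A$ is their average:
$$\tilde Y=\frac1{2\pi}\int_0^{2\pi}\rho_\theta^*Y\,d\theta.$$

For a function $h$ on $\MM\times\TT$ define the vertical vector field $X_h$ by $i_{X_h}\omega_1=-d_Fh$. With this sign, which plays no part in the definition of $\nabla_A$, we have $X=-X_f$. By (c), $X_h$ has weight $k$ if $h$ does, and by (b), $[\partial_{\bar a},X_h]=X_{\partial_{\bar a}h}$. In particular
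$$[X,\partial_{\bar a}]=X_{f_{\bar a}}.$$
By Lemma \ref{weight} the field $V_a=\frac i2X_{f_{\bar a}}$ has weight $-2$, so that $[X,V_a]=X_{f_{\bar a}}$ as well. The difference $W_a=\partial_{\bar a}-V_a$ therefore commutes with $X$, and we have
\begin{equation}\label{split}
\partial_{\bar a}=W_a+V_a,\qquad W_a\mbox{ of weight }0,\qquad V_a\mbox{ of weight }-2.
\end{equation}
Averaging kills $V_a$. Thus $W_a$ is the $\nabla_A$-horizontal lift of $\partial_{\bar a}$, and $\bar W_a$ is that of $\partial_a$.

To compare with \cite{H26}, put $\varphi=2\sum_af_a\,dt_a$. This is the $(1,0)$-form with real part $d_Bf$, and we call its imaginary part $\gamma$. If a function $h$ acts through $X_h$, then (\ref{split}) and its conjugate read
$$\nabla_A=\nabla_B-\frac12\gamma,\qquad \nabla_\theta=\nabla_A-\frac i4\big(e^{2i\theta}\varphi-e^{-2i\theta}\bar\varphi\big).$$
In particular the connection form is Hamiltonian for $\omega_1$.

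\section{The total space as a complex manifold}\label{complex}

Give $\MM\times\TT$ the almost complex structure which is $I$ on $T_F$ and is the complex structure of $\TT$ on the horizontal spaces of $\nabla_A$. Its bundle $T^{0,1}$ is spanned by the $W_a$ together with $T_F^{0,1}=\ker\omega^c$.

A vector field $W$ which projects to a vector field on $\TT$, such as $\partial_{\bar a}$, $W_a$ or $V_a$, has vertical bracket with every vertical field. It therefore acts on $2$-forms along the fibres by
\begin{equation}\label{lie}
(\LL_W\omega)(U,U')=W\big(\omega(U,U')\big)-\omega([W,U],U')-\omega(U,[W,U']).
\end{equation}
For $W=\partial_{\bar a}$ this is differentiation with respect to the parameter. Brackets and Lie derivatives are compatible with $\rho_\theta^*$, so weights add under both. A finite sum of terms of distinct weights vanishes only if each term does.

\begin{theorem}[Hitchin]\label{main}
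The almost complex structure on $\MM\times\TT$ is integrable.
\end{theorem}

\begin{proof}
The coordinate fields commute, and by (b) they preserve $2i\omega_3=\omega^c-\bar\omega^c$. Substituting (\ref{split}) and grouping the terms by weight,
\begin{align}
0&=[\partial_{\bar a},\partial_{\bar b}]=\underbrace{[W_a,W_b]}_{0}+\underbrace{[W_a,V_b]+[V_a,W_b]}_{-2}+\underbrace{[V_a,V_b]}_{-4},\label{one}\\
0&=\LL_{\partial_{\bar a}}(\omega^c-\bar\omega^c)=\underbrace{\LL_{W_a}\omega^c}_{1}+\underbrace{\LL_{V_a}\omega^c-\LL_{W_a}\bar\omega^c}_{-1}-\underbrace{\LL_{V_a}\bar\omega^c}_{-3}.\label{two}
\end{align}
Hence
\begin{equation}\label{top}
[W_a,W_b]=0,\qquad \LL_{W_a}\omega^c=0.
\end{equation}
By (\ref{lie}), the second equation shows that $[W_a,U]$ lies in $\ker\omega^c=T_F^{0,1}$ whenever $U$ does. Sections of $T_F^{0,1}$ are closed under the bracket because $I$ is integrable on each fibre. So $T^{0,1}$ is involutive, and the Newlander--Nirenberg theorem \cite{NN} applies.
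\end{proof}

By construction the projection to $\TT$ is holomorphic, and each fibre is the Higgs bundle moduli space of the corresponding curve.

\begin{remark}
Beyond smoothness, only (a)--(c) and Lemma \ref{weight} were used. The proof is therefore the same on the smooth locus for any complex reductive group, with an invariant bilinear form in place of the trace. It is also the same in nonzero degree, using connections of fixed central curvature.
\end{remark}

\section{Further consequences}\label{further}

Nothing in this section is needed for Theorem \ref{main}.

\subsection{The Higgs bundle-type equations}

Write $\{h,k\}=X_hk$, and for $1$-forms on $\TT$ with values in functions put
$$\{\alpha,\alpha'\}(Y,Y')=\tfrac12\big(\{\alpha(Y),\alpha'(Y')\}-\{\alpha(Y'),\alpha'(Y)\}\big).$$
The curvature of $\nabla_A$, as a $2$-form with values in Hamiltonian functions, is then $F_A=-\frac12d_B\gamma+\frac14\{\gamma,\gamma\}$.

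\begin{proposition}
We have $d_A\varphi=0$, $\{\varphi,\varphi\}=0$ and $F_A+\frac18\{\varphi,\bar\varphi\}=0$.
\end{proposition}

\begin{proof}
Insert (\ref{split}) and its conjugate in $\partial_{\bar a}f_b=\partial_bf_{\bar a}$. The terms of weight $2$ give $W_af_b=0$, and the left hand side reduces to $V_af_b$. Thus
\begin{equation}\label{mixed}
W_af_b=0,\qquad \partial_{\bar a}f_b=\tfrac i2\{f_{\bar a},f_b\}.
\end{equation}
In the same way, the terms of weights $2$ and $4$ in $\partial_af_b=\partial_bf_a$ give
$$\bar W_af_b=\bar W_bf_a,\qquad \{f_a,f_b\}=0.$$
This proves the first two equations. Since $\gamma(\partial_a)=-if_a$ and $\gamma(\partial_{\bar a})=if_{\bar a}$, we also get $F_A(\partial_a,\partial_b)=-\frac14\{f_a,f_b\}=0$ and
$$F_A(\partial_a,\partial_{\bar b})=-i\,\partial_{\bar b}f_a+\tfrac14\{f_a,f_{\bar b}\}=-\tfrac14\{f_a,f_{\bar b}\}.$$
The form $\{\varphi,\bar\varphi\}$ has type $(1,1)$ and its value on $(\partial_a,\partial_{\bar b})$ is $2\{f_a,f_{\bar b}\}$, so the third equation follows.
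\end{proof}

\subsection{Holomorphic tensors}

\begin{proposition}
On the complex manifold $\MM\times\TT$, the $1$-form $\varphi$ and the action $\Phi\mapsto\lambda\Phi$ of $\C^*$ are holomorphic. The inverse of $\omega^c$ is a holomorphic Poisson tensor whose symplectic leaves are the fibres.
\end{proposition}

\begin{proof}
By (\ref{fa}), $f_b$ is a linear function of the quadratic differential $\tr\Phi^2$, so it is holomorphic on each fibre. By (\ref{mixed}) it is annihilated by the $W_a$. Hence $\varphi$ is holomorphic.

The circle preserves $I$ and the $W_a$, so $X$ is the real part of a holomorphic vector field. The $\C^*$-action is generated by $X$ and $IX$, and is therefore holomorphic.

Finally, extend the $t_a$ to local holomorphic coordinates $(z_j,t_a)$ and write $\omega^c=\sum c_{jk}\,d_Fz_j\wedge d_Fz_k$, with $c_{jk}$ skew and holomorphic on the fibres. We have $\LL_{W_a}d_Fz_j=d_F(W_az_j)=0$, so (\ref{top}) gives $W_ac_{jk}=0$. The inverse of $\omega^c$ is thus a holomorphic section of $\Lambda^2T_F^{1,0}$. It is Poisson, with the fibres as leaves, because $\omega^c$ is symplectic on each fibre.
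\end{proof}

\begin{remark}
The terms of lower weight in (\ref{one}) and (\ref{two}) also have a meaning. For $\zeta\in\C$ the form $\omega_\zeta=\omega^c+2i\zeta\omega_1+\zeta^2\bar\omega^c$ is holomorphic symplectic for one of the complex structures of the hyperk\"ahler family \cite{HKLR}. Both $W_a$ and $V_a$ preserve $\omega_1$, so the vanishing of all the terms shows that the fields $W_a-\zeta^2V_a$ commute and preserve $\omega_\zeta$. As in Theorem \ref{main}, these fields and $\ker\omega_\zeta$ define a complex structure on $\MM\times\TT$. At $\zeta=\pm i$ it is a product and at $\zeta=0$ it is Hitchin's. This is the differential-geometric analogue of Simpson's degeneration of flat connections to Higgs bundles \cite{S97}.
\end{remark}

\end{document}
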